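# All stable dual consistent SBP–SAT penalties, and pointwise accuracy of order 2p

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eriksson constructed a family of boundary penalties that make narrow-stencil summation-by-parts (SBP) schemes for incompletely parabolic systems energy stable and dual consistent. We determine all penalties with these two properties. We then show that, for noncharacteristic problems and with an explicit initialization, every such scheme determines the solution to the full interior order 2p in the maximum norm, up to the boundary, although its boundary closure has order p. The accurate values are obtained by a post-processor of fixed stencil width. The error constant does not depend on the penalty.

## 1. Introduction

A diagonal-norm SBP finite difference operator has order 2p in the interior and order p near the boundary. Boundary conditions are imposed by penalties, called simultaneous approximation terms (SATs).

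### Known results

*Penalties.* The main theorem of Eriksson [1, Theorem 3.2] gives a family of stable, dual consistent penalties for symmetric, incompletely parabolic systems with dissipative Robin conditions. Remark 3.3 there suggests that the family is incomplete. Further sufficient conditions for scalar problems, including interfaces and generalized SBP operators, are given in [2, 3, 4]. The penalties that make the scalar second derivative matrix singular are studied in [5].

*Functionals.* Dual consistency gives order 2p for integral functionals when the dual solution is smooth. This is due to Hicken and Zingg [6] and, for time-dependent problems, to Berg and Nordström [7]. For narrow stencils it was observed in [1] and proved by Worku and Zingg [4] for steady scalar diffusion.

*The solution.* Under nullspace assumptions, Svärd and Nordström [8] prove the rate p+1 for first order problems and min(2p, p+2) for second order problems. For 2p = 6, rates up to 5.5 are observed in [1]. The rate can drop when the penalty is at its stability limit [9]. Order four has been observed for 2p = 4 and linear advection with solution-adapted stencils, without proof [10].

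### New results

1. **Theorem 1** replaces the sufficient condition of [1] by a necessary and sufficient one. It parametrizes all stable, dual consistent penalties bijectively. The family of [1] is in general not even dense among them.
2. **Theorem 2** proves order 2p *pointwise*, after local post-processing, uniformly over all these penalties. It covers hyperbolic, parabolic and incompletely parabolic systems. Boundary fluxes and all smooth integral functionals also have order 2p at each time, with no assumption on a dual solution. For parabolic systems, the unprocessed solution already has order 2p outside O(log(1/h)) nodes at each end.

I know of no earlier result of either kind. Theorem 1 is algebraic and is not restricted to constant coefficients or one dimension. Theorem 2 is proved in the one-dimensional, constant coefficient, semidiscrete setting of [1]. It requires a noncharacteristic condition and, in general, prepared initial values.

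Several ingredients have precedents:

- borrowing dissipation from the interior [12];
- the link between numerical traces and adjoint consistency [13];
- the description of semidefinite subspaces, and of solutions of matrix inequalities, by contractions [14, 15];
- accuracy-enhancing post-processing for Galerkin and block difference methods [16, 17, 18];
- the preparation of initial values by repeated steady solves [19].

## 2. Setting

For a symmetric matrix G, write $G[z]=z^TGz$. Consider
$$u_t+\mathcal Lu=f\quad(0<x<1),\qquad Bz(u)=g,\qquad \mathcal L=A\partial_x-E\partial_x^2. \tag{1}$$
The matrices A and $E\ge0$ are real, symmetric and $n\times n$. Write $E=c^Tc$, with $c\in\mathbb R^{r\times n}$ of rank r. The trace of u is
$$z(u)=(\xi,\eta),\qquad \xi=(u(0),u(1)),\qquad \eta=(-cu_x(0),\,cu_x(1)).$$
Put $\mathcal L^\dagger=-A\partial_x-E\partial_x^2$, $A_\partial=\operatorname{diag}(-A,A)$, $C=\operatorname{diag}(c,c)$, and
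$$J=\begin{pmatrix}-A_\partial&C^T\\ C&0\end{pmatrix},\qquad \Lambda=\begin{pmatrix}I&0\\0&-I\end{pmatrix}.$$
Integration by parts gives
$$\int v^T\mathcal Lu-\int(\mathcal L^\dagger v)^Tu=-z(v)^T\Lambda Jz(u),\qquad 2\int u^T\mathcal Lu=2\int|cu_x|^2-J[z(u)].\tag{2}$$

Let k be the number of positive eigenvalues of J. We assume:

**(BC)** B has k linearly independent rows, and $J\le0$ on $\mathcal N=\ker B$.

This includes all boundary conditions treated in [1], and also allows the two ends to be coupled. The dual boundary condition is $\Lambda z(v)\perp J\mathcal N$.

If a symmetric matrix has k positive eigenvalues, every subspace on which it is nonpositive has codimension at least k. Such a subspace of codimension exactly k therefore contains the kernel of the matrix. In particular, $\ker J\subset\mathcal N$.

**The scheme.** Let $x_j=jh$ with $h=1/N$, and identify functions with their grid values. Scalar grid operators act componentwise, and $n\times n$ matrices act at each node. Let $H>0$ define $\langle V,U\rangle=V^THU$ and the norm $\|\cdot\|$. As in [1], with unit vectors $\mathbf e_0,\mathbf e_N$,
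$$HD_1+D_1^TH=\mathbf e_N\mathbf e_N^T-\mathbf e_0\mathbf e_0^T,\qquad HD_2=-A_S+\mathbf e_Ns_N^T-\mathbf e_0s_0^T.\tag{3}$$
Here $A_S=A_S^T\ge0$ has the constants as its kernel. The boundary derivative stencils $s_0,s_N$ and the operator $D_2$ are exact on linear functions. We take N large enough that $\mathbf e_0,\mathbf e_N,s_0,s_N$ are linearly independent. Set
$$L_0=AD_1-ED_2,\qquad L_0^\dagger=-AD_1-ED_2,\qquad M=A_S\otimes E,$$
$$FU=(-c\,s_0^TU,\ c\,s_N^TU),\qquad TU=(U_0,U_N,FU).$$
Then
$$\begin{gathered}\langle V,L_0U\rangle-\langle L_0^\dagger V,U\rangle=-(TV)^T\Lambda J\,TU,\qquad 2\langle U,L_0U\rangle=2M[U]-J[TU],\\ M\ge0,\qquad \ker M\subset\ker F,\qquad T\text{ is onto}.\end{gathered}\tag{4}$$

For an arbitrary matrix $\Sigma$ with k columns, the penalized scheme is
$$U_t+L_0U+H^{-1}\Sigma(BTU-g)=f.\tag{5}$$
Its spatial operator is $L_h=L_0+H^{-1}\Sigma BT$. We use the notions of [1]:

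- $\Sigma$ is *stable* if $\langle U,L_hU\rangle\ge0$ for all U.
- $\Sigma$ is *dual consistent* if $H^{-1}L_h^TH$ equals $L_0^\dagger$ plus a penalty on the dual boundary condition. Equivalently, $H^{-1}L_h^THV=L_0^\dagger V$ whenever $\Lambda TV\perp J\mathcal N$.

Call $\Sigma$ *admissible* if it has both properties.

## 3. All admissible penalties

Define
$$\Omega[z]=\min_{TU=z}M[U],\qquad J_h[\delta]=\inf_{z\in\delta+\mathcal N}\bigl\{2\Omega[z]-J[z]+2z^T\Lambda J\delta\bigr\}.\tag{6}$$
With $M^+$ the pseudoinverse, also put
$$Q=FM^+F^T,\qquad J_Q=J-2\operatorname{diag}(C^TQC,0).$$

**Theorem 1.** Assume (4) and (BC).

**(a)** The infimum in (6) is attained. It defines a quadratic form $J_h\ge J_Q$ with the same kernel and inertia as J.

**(b)** $\Sigma$ is dual consistent if and only if $\Sigma=T^T\Lambda JY$ for some Y with $BY=I$. Such a $\Sigma$ is stable if and only if $Y^TJ_hY\ge0$.

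**(c)** Choose a matrix $(X_+,X_-)$ with $\operatorname{rank}J$ columns such that $(X_+,X_-)^TJ_h(X_+,X_-)=\operatorname{diag}(I_k,-I)$. Then
$$\Theta\longmapsto\Sigma=T^T\Lambda J\,(X_++X_-\Theta)\bigl[B(X_++X_-\Theta)\bigr]^{-1}\tag{7}$$
is a bijection onto the admissible penalties from the set of matrices with $\|\Theta\|_2\le1$ for which the inverse exists. The inverse always exists if $\|\Theta\|_2<1$.

*Proof.* (a) Let $z=TU$ and $\delta=(\delta_\xi,\delta_\eta)$. We have
$$z^T\Lambda J\delta=z^TJ\delta-2(FU)^TC\delta_\xi.$$
Also $MM^+F^T=F^T$, because $\ker M\subset\ker F$. Completing two squares gives
$$2M[U]-J[z]+2z^T\Lambda J\delta=2M[U-M^+F^TC\delta_\xi]-J[z-\delta]+J_Q[\delta].$$
On the linear space of pairs $(U,\delta)$ with $TU-\delta\in\mathcal N$, the first two terms on the right form a nonnegative quadratic form. Every $\delta$ occurs in such a pair. The minimum of this form over U is therefore attained and is a nonnegative quadratic form in $\delta$. Thus $J_h$ is a quadratic form and $J_h\ge J_Q$.

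Since $J_Q[(\xi,\eta)]=J[(\xi,\eta-QC\xi)]$, the matrices $J_Q$ and J are congruent. So $J_h$ has at least k positive eigenvalues. For $\delta\in\mathcal N$, the choice $z=0$ in (6) gives $J_h[\delta]\le0$. Hence $J_h$ has exactly k positive eigenvalues, and $\ker J_h\subset\mathcal N$.

If $\delta\in\ker J\subset\mathcal N$, then (6) gives $J_h[\delta'+\delta]=J_h[\delta']$ for all $\delta'$, so $\delta\in\ker J_h$. Conversely, let $\delta\in\ker J_h\subset\mathcal N$. For every z and every real s,
$$J_h[z]=J_h[z+s\delta]\le2\Omega[z]-J[z]+2z^T\Lambda J(z+s\delta).$$
The coefficient of s must vanish, so $J\delta=0$. The kernels coincide, and therefore so do the inertias.

(b) By (4),
$$\langle V,L_hU\rangle-\langle L_0^\dagger V,U\rangle=\bigl(V^T\Sigma B-(TV)^T\Lambda J\bigr)TU.$$
Since T is onto, dual consistency means that $V^T\Sigma B=(TV)^T\Lambda J$ whenever $\Lambda TV\perp J\mathcal N$.

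Taking $TV=0$ gives $V^T\Sigma=0$, since B is onto. Hence $\Sigma=T^T\Lambda\sigma$ for some $\sigma$, and the condition becomes
$$\operatorname{ran}(J-\sigma B)\subset J\mathcal N.$$
This forces $\sigma=JY$ for some Y. The condition is then equivalent to $\operatorname{ran}(I-YB)\subset\mathcal N+\ker J=\mathcal N$, that is, to $BY=I$.

For such a penalty and $z=TU$,
$$2\langle U,L_hU\rangle=2M[U]-J[z]+2z^T\Lambda JYBz.$$
For $\beta\in\mathbb R^k$, the equation $Bz=\beta$ is equivalent to $z\in Y\beta+\mathcal N$. Therefore
$$\min_{BTU=\beta}2\langle U,L_hU\rangle=J_h[Y\beta],$$
which proves the stability criterion.

(c) Since $T^T$ is injective, $\Sigma$ determines Y modulo $\ker J=\ker J_h$, and B vanishes on this kernel. So Y has a unique representative $X_+Y_++X_-Y_-$. Stability reads $Y_+^TY_+\ge Y_-^TY_-$.

If this holds and $Y_+\beta=0$, then $Y_-\beta=0$, so $\beta=BY\beta=0$. Thus $Y_+$ is invertible and $\Theta=Y_-Y_+^{-1}$ is a contraction. The equation $BY=I$ gives $Y_+=[B(X_++X_-\Theta)]^{-1}$. Conversely, every matrix (7) satisfies the conditions in (b).

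Finally, let $\|\Theta\|_2<1$. Then $J_h$ is positive definite on the k-dimensional range of $X_++X_-\Theta$. This range meets $\mathcal N$ only in 0, so the inverse exists. ∎

The proof uses only (4), (BC) and the block form of J. It therefore applies to any variable coefficient, multiblock or multidimensional discretization with these properties.

### Computing $J_h$

Let $q_0=s_0^TA_S^+s_0$, $q_N=s_N^TA_S^+s_N$ and $q_c=s_0^TA_S^+s_N$. These are the constants of [1, Section 4]. By (3), $A_Sx=\mathbf e_N-\mathbf e_0$. The independent vectors $-s_0,\ s_N,\ \mathbf e_N-\mathbf e_0$ annihilate constants, and their Gram matrix with respect to $A_S^+$ is
$$\Gamma=\begin{pmatrix}q_0&-q_c&-1\\-q_c&q_N&1\\-1&1&1\end{pmatrix}.$$
Adding a constant to U does not change $M[U]$. The least-norm formula therefore gives, for $\xi=(\xi_0,\xi_1)$,
$$\Omega[(\xi,\eta)]=(\Gamma^{-1}\otimes I_r)\bigl[(\eta,\ c(\xi_1-\xi_0))\bigr].$$
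Thus $J_h$ is obtained from $q_0,q_N,q_c$ by a Schur complement whose size is independent of N.

### Comparison with Eriksson's family

In [1] one has $q=q_0+|q_c|=q_N+|q_c|$, and one factors
$$\begin{pmatrix}A&-E\\-E&0\end{pmatrix}=Z\operatorname{diag}(\Delta_+,0,\Delta_-)Z^T,\qquad \Delta_+>0>\Delta_-.$$
Let $\binom{Z_1}{Z_2}$ and $\binom{W_1}{W_2}$ be the columns of Z and of $Z^{-T}$ belonging to $\Delta_+$. For the left boundary operator $\mathcal Hu+\mathcal KEu_x$, put $P_L=\mathcal HW_1+\mathcal KEW_2$. The left columns of $-\Sigma$ in [1] are
$$\bigl[\mathbf e_0\otimes(-Z_1+qZ_2)+s_0\otimes Z_2\bigr]\Delta_+\,(P_L+q\mathcal KZ_2\Delta_+)^{-1}.$$

We have $Z_1\Delta_+=AW_1-EW_2$ and $Z_2\Delta_+=-EW_1$. So this expression equals $-T^T\Lambda JX_L(B_LX_L)^{-1}$. Here $B_L$ consists of the left rows of B, and $X_L$ has left trace components $(W_1,\,-cW_2+qcW_1)$ and zero right components. At the right end the same holds with the columns belonging to $\Delta_-$ and with $X_R$ having right components $(W_1,\,cW_2+qcW_1)$.

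Since $Q\le qI$, the matrix $X=(X_L,X_R)$ satisfies
$$X^TJ_hX\ge X^TJ_{qI}X=\operatorname{diag}(\Delta_+,-\Delta_-)>0.$$
Hence the penalties of [1] are cases of (7) with $\|\Theta\|_2<1$. This also proves that the inverses in their definition always exist.

The inclusion can be far from an equality. Take $n=1$, $A=0$, $E=1$ and Neumann conditions, $B=(0\ \ I)$. Then (6) gives
$$J_h[\delta]=2Q^{-1}[\delta_\eta]-2\delta_\xi^T\delta_\eta.$$
So $Y=\binom{yI}{I}$ is admissible exactly for $-\infty<y\le1/q$. The family of [1] gives $y=1/(q+\omega/2)$ with $\omega>0$, and its closure is only $[0,1/q]$.

## 4. Pointwise accuracy of order 2p

We now assume the usual finite difference structure.

**(FD)** H is diagonal. Outside a fixed number of rows at each end, $H_{jj}=h$, and $D_1,D_2$ are fixed stencils of order 2p. The remaining rows of $H/h$, $hD_1$, $h^2D_2$, and the vectors $hs_0,hs_N$, are fixed finite stencils. $D_1$ is exact on polynomials of degree at most p. The operators $D_2,s_0,s_N$ are exact on polynomials of degree at most p+1.

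These are the accuracy conditions of the diagonal-norm narrow-stencil operators of [11], which are used in [1].

After an orthogonal change of variables, $E=\operatorname{diag}(0,E_2)$ with $E_2>0$. Split vectors as $u=(u^{\rm I},u^{\rm II})$, and A into blocks $A_{ab}$, accordingly. Either part may be empty. We assume the noncharacteristic condition:

**(NC)** $A_{11}$ is invertible.

This holds if $E>0$, if $E=0$ and A is invertible, and for the Navier–Stokes example in [1].

Condition (NC) makes J invertible. Indeed, $J(\xi,\eta)=0$ gives successively $\xi^{\rm II}=0$, $A_{11}\xi^{\rm I}=0$ and $\eta=0$, at each end. An admissible $\Sigma$ thus determines Y uniquely. Define the *numerical trace*
$$\hat z=TU-Y(BTU-g),\qquad\text{so that}\qquad B\hat z=g.\tag{8}$$

**The post-processor.** Let $\kappa$ be the shift by h, and $\partial_h=(\kappa-1)/h$. The interior stencils factor as
$$D_1=\partial_h\,\phi(\kappa),\qquad D_2=\partial_h^2\,\psi(\kappa),$$
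where $\phi,\psi$ are Laurent polynomials with $\phi(1)=\psi(1)=1$. For the standard fourth order stencils,
$$12\phi=-\kappa+7+7\kappa^{-1}-\kappa^{-2},\qquad 12\psi=-1+14\kappa^{-1}-\kappa^{-2}.$$
Put $\chi=\phi$ if $E=0$, $\chi=\psi$ if $E>0$, and $\chi=\phi\psi$ otherwise. Since $\chi(1)=1$, the operator $\chi=\chi(\kappa)$ is a bijection on the polynomials of degree below any given bound.

Fix a sufficiently large integer $j_0$, depending only on the SBP operators. For $x\in[0,1]$, take 2p consecutive indices in $[j_0,N-j_0]$ as close as possible to $x/h$. Let $\pi$ be the polynomial of degree less than 2p such that
$$(\chi^p\pi)(x_j)=(\chi^pU)_j\quad\text{at these indices, and set}\quad u_h^*(x)=\pi(x).\tag{9}$$
The number of values of U used is independent of h.

**Initial values.** Let $m=2p+6$ and $b=f+H^{-1}\Sigma g$. We allow either of the following choices.

**(i)** For any smooth solution,
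$$U(0)=\sum_{i=0}^m(I+L_h)^{-i-1}(1-\partial_t)^ib\big|_{t=0}+(I+L_h)^{-m-1}(1-\partial_t)^{m+1}u\big|_{t=0}.\tag{10}$$
The time derivatives of u at $t=0$ are computed from $u(\cdot,0)$ and f using (1). By Horner's rule, (10) costs m+1 solves with one matrix, which is invertible by stability.

**(ii)** $U_j(0)=u(x_j,0)$, provided $\partial_t^iu(\cdot,0)$ vanishes near both ends for $0\le i\le m$.

**Theorem 2.** Assume (BC), (FD) and (NC). Let $u\in C^\infty([0,1]\times[0,t_*])$ solve (1). Let U solve (5) with any admissible $\Sigma$ and with initial values (i) or (ii). The following estimates hold as $h\to0$, uniformly for $0\le t\le t_*$, with constants independent of $\Sigma$.

**(a)** $\displaystyle\sup_{0\le x\le1}|u_h^*(x,t)-u(x,t)|=O(h^{2p})$.

**(b)** $\hat z-z(u)=O(h^{2p})$. Moreover, $\langle G,U\rangle-\int_0^1G^Tu\,dx=O(h^{2p})$ for every $G\in C^\infty([0,1];\mathbb R^n)$.

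**(c)** Suppose that $E>0$ and that $\psi$ has no zero on the unit circle. Then there is $\varrho<1$, depending only on $\psi$, such that
$$|U_j(t)-u(x_j,t)|=O\bigl(h^{2p}+h^p\varrho^{\min(j,N-j)}\bigr)\qquad\text{uniformly for }0\le j\le N.$$

The condition on $\psi$ holds for all central stencils of minimal width, since for them
$$|\psi(\exp(\mathrm i\omega))|=\sum_{s=0}^{p-1}\frac{2(s!)^2}{(2s+2)!}\bigl(2\sin\tfrac\omega2\bigr)^{2s}\ge1.$$
The theorem also covers the steady problem $u+\mathcal Lu=f$. To see this, apply it to $\exp(t)u(x)$, for which (10) reduces to a single solve.

## 5. Proof of Theorem 2

The error $e=U-u$ contains parasitic modes associated with the zeros of $\chi$. We remove them and obtain a function $\tilde e$ on $[0,1]$. We then show that $\tilde e$ satisfies both the homogeneous differential equation and the homogeneous boundary condition up to $O(h^{2p})$. The boundary condition is the step that needs dual consistency. The continuous energy estimate then bounds $\tilde e$.

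Write $d(x)=x(1-x)$. For smooth scalar functions define
$$R_0(v)=\langle1,v\rangle-\int v,\qquad R_1(v,u)=\langle v,D_1u-u'\rangle,$$
$$R_2(v,u)=-\langle v,D_2u-u''\rangle+v(1)\bigl(s_N^Tu-u'(1)\bigr)-v(0)\bigl(s_0^Tu-u'(0)\bigr).$$
The statements about $R_0$ and $R_1$ in the next lemma are known [20].

**Lemma 3.** For fixed smooth arguments, $R_0$, $R_1$ and $R_2$ are $O(h^{2p})$.

*Proof.* Call a smooth function *simple* if near each end it is a polynomial of degree at most p. By (FD), $R_1(v,u)$ and $R_2(v,u)$ are $O(h^{2p})$ if u is simple, and also if $v=O(d^{p+1})$. By (3),
$$R_1(v,u)+R_1(u,v)=-R_0((uv)'),\qquad R_2(v,u)-R_2(u,v)=R_0(vu''-uv'').$$
In particular, $R_0((uv)')=O(h^{2p})$ for simple u and v.

Every smooth function is a finite sum of such functions $(uv)'$ and a smooth remainder that is $O(d^{2p})$. For the remainder, the H-quadrature differs from the trapezoidal rule by $O(h^{2p+1})$. The trapezoidal rule has error $O(h^{2p})$ for it, by the Euler–Maclaurin formula. This proves the claim for $R_0$.

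The two identities now bound $R_1(v,u)$ and $R_2(v,u)$ when v is simple. Every smooth v is a simple function plus $O(d^{p+1})$. ∎

We also use a consequence of Newton's forward difference formula.

**(N)** Suppose a linear form in a bounded number of consecutive values $w_j$ has coefficients $O(\alpha)$ and vanishes on polynomials of degree less than l. Then it is a combination of the values $h^l(\partial_h^lw)_j$ within that window, with coefficients $O(\alpha)$.

### Step 0. Conventions

In case (i), extend u to $t<0$ as $\exp(t)$ times the Taylor polynomial of degree m in t of $\exp(-t)u$ at $t=0$. The extension is $C^m$ in t with values in $C^\infty[0,1]$. Define f, g and b for $t<0$ by (1).

For $t<0$ we have $(1-\partial_t)^{m+1}b=0$. Since $\partial_t+L_h=(I+L_h)-(1-\partial_t)$, the function
$$U(t)=\sum_{i=0}^m(I+L_h)^{-i-1}(1-\partial_t)^ib(t)$$
solves (5) for $t<0$. It tends to 0 as $t\to-\infty$.

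Its limit at $t=0$ is (10). Indeed, $b+(1-\partial_t)u$ is $C^m$ across $t=0$, and $(1-\partial_t)^{m+1}u=0$ for $t<0$. We may therefore work on $(-\infty,t_*]$ in case (i). In case (ii) we work on $[0,t_*]$.

For time-dependent quantities, $O(h^a)$ will mean a bound by a constant times $\exp(t/2)h^a$. The constant is independent of h, t and $\Sigma$.

An estimate has *depth i* if it remains true after up to i time differentiations of all time-dependent quantities. All relations below are linear with time-independent coefficients. A deduction that uses s time derivatives thus lowers the depth by at most s.

### Step 1. A bound independent of the penalty

For smooth v we have $s_0^Tv-v'(0)=O(h^{p+1})$. Since $s_0^Tx=1$, the fixed stencil $hs_0$ has a nonzero entry at some node other than $x_0$. Changing v at that node by $O(h^{p+2})$ makes the boundary derivative exact. Do the same at the right end. This defines a linear map $\Pi$ with
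$$\begin{gathered}T\Pi v=z(v),\qquad \|\Pi v-v\|=O(h^{p+5/2}),\\ \|L_0\Pi v-\mathcal Lv\|+\|L_0^\dagger\Pi v-\mathcal L^\dagger v\|=O(h^{p+1/2}).\end{gathered}\tag{11}$$
The last bound holds because the residuals are $O(h^p)$ at a bounded number of nodes and $O(h^{2p})$ elsewhere.

The penalty term vanishes exactly on $\Pi u$. Hence $\epsilon=U-\Pi u$ satisfies
$$\epsilon_t+L_h\epsilon=-\rho,\qquad \rho=(\Pi u_t-u_t)+(L_0\Pi u-\mathcal Lu).$$
The residual $\rho$ does not involve $\Sigma$, and $\|\rho\|=O(h^{p+1/2})$ with depth $m-1$. Stability gives $\|\exp(-sL_h)\|\le1$ for $s\ge0$.

In case (i), $\epsilon(t)=-\int_0^\infty\exp(-sL_h)\rho(t-s)\,ds$.

In case (ii), each $\partial_t^i\rho(0)$ with $i<m$ is the restriction of $h^{2p}$ times a function that is supported away from the ends and has all derivatives bounded uniformly in h. On such functions $L_h$ acts by its interior stencil, so it preserves this class. Since $\epsilon(0)=0$, induction gives $\partial_t^ie(0)=\partial_t^i\epsilon(0)=O(h^{2p})$ in the maximum norm for $i\le m$.

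In both cases, Duhamel's formula and (11) give
$$\|e\|=O(h^{p+1/2}),\qquad\max_j|e_j|=O(h^p),\qquad\text{with depth }2p+5.\tag{12}$$

### Step 2. A weak error equation of order 2p

Put $\zeta=\hat z-z(u)$. Then $B\zeta=0$ by (8). We claim that for every fixed smooth $v=v(x)$, with no boundary condition imposed,
$$\langle v,e_t\rangle+\langle\mathcal L^\dagger v,e\rangle=z(v)^T\Lambda J\zeta+O(h^{2p}),\qquad\text{with depth }2p+4.\tag{13}$$

By Theorem 1(b), the error equation is
$$e_t+L_0e+(L_0u-\mathcal Lu)+H^{-1}T^T\Lambda J(TU-\hat z)=0.$$
Take the inner product with $\Pi v$ and use (4). The result is
$$\langle\Pi v,e_t\rangle+\langle L_0^\dagger\Pi v,e\rangle=z(v)^T\Lambda J\zeta-\Bigl\{\langle\Pi v,L_0u-\mathcal Lu\rangle+z(v)^T\Lambda J\bigl(Tu-z(u)\bigr)\Bigr\}.$$
By (11) and (12), replacing $L_0^\dagger\Pi v$ by $\mathcal L^\dagger v$, and the other occurrences of $\Pi v$ by v, causes an error $O(h^{2p+1})$. The expression in braces then becomes a sum, over pairs of scalar components of v and u, of entries of A times $R_1$ and entries of E times $R_2$. Lemma 3 proves (13).

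### Step 3. The filtered error is smooth

Let $L^\circ=A\partial_h\phi-E\partial_h^2\psi$ be the interior operator, and put $\tau=(L^\circ-\mathcal L)u$. Then $\tau$ and its divided differences of any fixed order are $O(h^{2p})$.

By Theorem 1(b), the penalty is supported on a bounded number of nodes at each end. Away from a bounded number of nodes we therefore have
$$e_t+L^\circ e=-\tau.\tag{14}$$

Put $y=A\phi e-E\partial_h\psi e$, so that $\partial_hy=-(e_t+\tau)$. By (12), the total variation of y is $O(h^{p+1/2})$. Fix $\vartheta\in C_c^\infty(0,1)$ with $\vartheta\ge0$ and $\int\vartheta=1$. Summation by parts gives $h\sum_j\vartheta(x_j)y_j=O(h^{p+1/2})$. Hence $\max_j|y_j|=O(h^{p+1/2})$, with depth $2p+4$.

Let $P=\partial_h\chi$. The definition of y and (14) give
$$\begin{aligned}Py&=-\chi(e_t+\tau),\\ E_2Pe^{\rm II}&=(\chi/\psi)(A\phi e-y)^{\rm II},\\ A_{11}Pe^{\rm I}&=-(\chi/\phi)(e_t+\tau)^{\rm I}-A_{12}Pe^{\rm II}.\end{aligned}$$
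An equation is omitted if its block is empty. The quotients that remain are Laurent polynomials.

Since $E_2$ and $A_{11}$ are invertible, induction on $s\ge1$ shows that $P^se$ is a finite combination, with coefficients independent of h, of shifts of
$$\partial_t^ie\ \ (i\le s),\qquad \partial_t^iy\ \ (i<s),\qquad P^a\partial_t^i\tau\ \ (a+i<s).$$
Put $l=p+2$. There is thus a fixed $j_1$ such that (14) holds on $[j_1,N-j_1]$ and
$$\Bigl(h\sum_{j=j_1}^{N-j_1}|(P^se)_j|^2\Bigr)^{1/2}=O(h^{p+1/2})\quad(0\le s\le l),\qquad\text{with depth }p+3.\tag{15}$$

### Step 4. A reconstruction that satisfies the differential equation

Choose $\theta\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\theta(\cdot-j)=1$. Fix $j_2$ so large that all stencils in this step lie in $[j_1,N-j_1]$. For an integer j, let $\bar j$ be the nearest integer in $[j_2,N-j_2]$.

For a grid function w, let $\pi_j$ be the polynomial of degree less than l such that $(\chi^l\pi_j)(x_i)=w_i$ for $\bar j\le i<\bar j+l$. Define
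$$(\mathcal Iw)(x)=\sum_j\theta(x/h-j)\,\pi_j(x),\qquad0\le x\le1.$$
The value $(\mathcal Iw)(x)$ uses only nodes within $O(h)$ of x. The coefficients of its a-th derivative are $O(h^{-a})$. On polynomials of degree less than l, $\mathcal I$ equals $\chi^{-l}$.

Now set
$$w=\chi^le,\qquad\tilde e=\mathcal Iw.$$
By (14),
$$\tilde e_t+\mathcal L\tilde e=-\mathcal I\chi^l\tau+(\mathcal L\mathcal I-\mathcal IL^\circ)w.$$
The first term on the right is $O(h^{2p})$.

At each x, the second term is a local linear form in w with coefficients $O(h^{-2})$. It vanishes on polynomials of degree less than l. Indeed, their degree is at most $p+1\le2p$, so $L^\circ=\mathcal L$ on them, and $\mathcal L$ commutes with $\chi^{-l}$.

Since $\partial_h^lw=P^le$, (N) and (15) bound the $L^2$ norm of this term by $O(h^{l-2}h^{p+1/2})=O(h^{2p+1/2})$. Thus
$$\|\tilde e_t+\mathcal L\tilde e\|_{L^2(0,1)}=O(h^{2p}),\qquad\text{with depth }p+3.\tag{16}$$

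### Step 5. The reconstruction satisfies the boundary condition

For smooth G, define
$$\mathcal D(e;G)=\langle G,e\rangle-\int_0^1G^T\tilde e\,dx.$$
Test the residual in (16) with v, apply (2), and subtract the result from (13). This gives, with depth $p+3$,
$$\mathcal D(e_t;v)+\mathcal D(e;\mathcal L^\dagger v)=z(v)^T\Lambda J\bigl(\zeta-z(\tilde e)\bigr)+O(h^{2p}).\tag{17}$$

We prove by downward induction on $s=p-1,\dots,0$ that
$$\mathcal D(e;G)=O(h^{2p})\ \text{ with depth }s+4,\qquad\text{for every smooth }G=O(d^s).\tag{18}$$

*The case $s=p-1$.* Write $\tilde e(x)=\sum_jK_j(x)e_j$. The scalar functions $K_j$ are uniformly bounded and supported within $O(h)$ of $x_j$. Except for a bounded number of indices at each end, $K_j(x)=K(x/h-j)$ for a fixed compactly supported K.

The map $\mathcal I\chi^l$ reproduces polynomials of degree less than l. Hence $\sum_j(j-\sigma)^aK(\sigma-j)$ equals 1 for $a=0$ and 0 for $0<a<l$. Integrating over $0\le\sigma\le1$ shows that K has integral 1 and vanishing moments of orders $1,\dots,l-1$. Now
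$$\mathcal D(e;G)=\sum_j\Bigl(H_{jj}G(x_j)-\int K_jG\Bigr)^Te_j.$$
The interior coefficients are $O(h^{l+1})$, so by (12) these terms contribute $O(h^{l+p+1/2})$. The boundedly many other coefficients are $O(h^p)$, because $G=O(d^{p-1})$. They multiply $e_j=O(h^p)$. This proves (18) for $s=p-1$.

*From $s+1$ to s.* Let $G=O(d^s)$. Near $x=0$, solve
$$Av+Ev'=-\int_0^xG,\qquad v^{\rm II}(0)=0.$$
By (NC), the first block expresses $v^{\rm I}$ in terms of $v^{\rm II}$ and $\int_0^xG^{\rm I}$. The second block then becomes a regular linear differential equation for $v^{\rm II}$ with right side $O(x^{s+1})$. Hence $v^{\rm II}=O(x^{s+2})$ and $v^{\rm I}=O(x^{s+1})$.

Do the same at $x=1$, and join the two solutions with cutoff functions. We obtain a smooth v such that
$$v=O(d^{s+1}),\qquad z(v)=0,\qquad G-\mathcal L^\dagger v=0\ \text{ near both ends}.$$
By (17),
$$\mathcal D(e;G)=\mathcal D(e;G-\mathcal L^\dagger v)-\mathcal D(e_t;v)+O(h^{2p}).$$
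The induction hypothesis applies to both terms, at the cost of one time derivative. This proves (18).

By (18) with $s=0$, the left side of (17) is $O(h^{2p})$ for every smooth v. The map $v\mapsto z(v)$ is onto, and J is invertible. Since $B\zeta=0$, we conclude that
$$\zeta-z(\tilde e)=O(h^{2p}),\qquad\beta:=Bz(\tilde e)=O(h^{2p}),\qquad\text{with depth }3.\tag{19}$$

### Step 6. The continuous energy estimate

Choose a fixed smooth matrix function $\Xi(x)$ with $Bz(\Xi\beta')=\beta'$ for all $\beta'\in\mathbb R^k$. The function $\bar e=\tilde e-\Xi\beta$ satisfies $Bz(\bar e)=0$. By (16) and (19), $\|\bar e_t+\mathcal L\bar e\|_{L^2}=O(h^{2p})$ with depth 2.

By (2) and (BC), $\int v^T\mathcal Lv\ge0$ whenever $Bz(v)=0$. The energy estimate therefore applies to both $\bar e$ and $\bar e_t$. In case (i) these functions tend to 0 as $t\to-\infty$. In case (ii) they are $O(h^{2p})$ at $t=0$, by Step 1 and (19). Using (16) once more, we get
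$$\|\tilde e\|_{L^2}+\|\tilde e_t\|_{L^2}+\|\mathcal L\tilde e\|_{L^2}=O(h^{2p}).$$

Put $\tilde y=A\tilde e-E\tilde e_x$. Then $\tilde y_x=\mathcal L\tilde e$, and integration by parts gives $\int\vartheta\tilde y=O(h^{2p})$. So $\|\tilde y\|_\infty=O(h^{2p})$. We now use
$$E_2\tilde e_x^{\rm II}=(A\tilde e-\tilde y)^{\rm II},\qquad A_{11}\tilde e^{\rm I}=\tilde y^{\rm I}-A_{12}\tilde e^{\rm II}.$$
The first identity bounds $\tilde e^{\rm II}$ in $H^1$, and hence in $L^\infty$. The second then bounds $\tilde e^{\rm I}$ in $L^\infty$. The first then bounds $\tilde e^{\rm II}_x$ in $L^\infty$. Thus
$$\|\tilde e\|_\infty+|z(\tilde e)|=O(h^{2p}).\tag{20}$$

### Step 7. Conclusion

*Part (b).* Equations (19) and (20) give $\zeta=O(h^{2p})$. By (18), (20) and Lemma 3,
$$\langle G,U\rangle-\int G^Tu=\mathcal D(e;G)+\int G^T\tilde e+R_0(G^Tu)=O(h^{2p}).$$

*Part (a).* Outside a bounded number of nodes at each end,
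$$\chi^le-\chi^l\tilde e=w-\chi^l\mathcal Iw$$
is a local linear form in w with bounded coefficients. It vanishes on polynomials of degree less than l. By (15), $(P^se)_j=O(h^p)$ for $s\le l$. So (N) bounds this difference by $O(h^{l+p})$, and (20) gives $(\chi^le)_j=O(h^{2p})$.

Since $\chi(1)\ne0$, there are Laurent polynomials $a_1,a_2$ with $1=a_1\chi^2+a_2(\kappa-1)^p$. Multiplying by $\chi^p$ gives $\chi^p=a_1\chi^l+h^pa_2P^p$. Hence, for a sufficiently large fixed $j_0$,
$$(\chi^pe)_j=O(h^{2p}),\qquad j_0\le j\le N-j_0.\tag{21}$$

Let $\pi_x$ be the Taylor polynomial of $u(\cdot,t)$ at x of degree $2p-1$. By (9) and (21), $\chi^p(\pi-\pi_x)=O(h^{2p})$ at 2p consecutive nodes within $O(h)$ of x. After translation and scaling by h, the map from a polynomial of degree less than 2p to these 2p values is a fixed isomorphism. Therefore $\pi(x)-u(x,t)=O(h^{2p})$, uniformly in x.

*Part (c).* Here $\chi=\psi$. Extend e by zero to $\mathbb Z$. By (21) and (12), $\psi^pe$ is $O(h^{2p})$, except at a bounded number of indices near 0 and N, where it is $O(h^p)$.

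The function $\psi^{-p}$ is analytic in an annulus around the unit circle. Its Laurent coefficients there are $O(\varrho^{|j|})$ for some $\varrho<1$. Convolving them with $\psi^pe$ recovers e and gives the stated bound. ∎
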